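\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf The exact number of self-similar blow-up profiles for a
one-dimensional reaction-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all the bounded positive self-similar blow-up profiles of the
porous medium equation with source
$$
\partial_tu=\partial_{xx}(u^m)+u^p, \qquad x\in\real,
$$
in the whole range $p>m>1$. We show that, besides the constant one, there are
\emph{exactly} $K=\lceil(p-1)/(p-m)\rceil-1$ profiles, one with $j$ maxima for
each $j=1,\dots,K$. No symmetry is assumed, and we prove that every profile is
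even and non-degenerate. The existence of at least $K$ profiles has been known
since the 1980s, while the sharpness of this number had been predicted by
bifurcation analysis and numerical computation.
\end{abstract}

\section{Introduction}

The object of this paper is the set of self-similar blow-up solutions to the
reaction-diffusion equation
\begin{equation}\label{eq1}
u_t=(u^m)_{xx}+u^p, \qquad (x,t)\in\real\times(0,T), \qquad p>m>1.
\end{equation}
It models combustion in a medium whose conductivity grows with the temperature.
The range $p>m$ is that of single point blow-up, called the LS-regime in the
monograph \cite{S4}.

In the semilinear case $m=1$, Giga and Kohn \cite{GK85} proved that in dimension
one the only bounded self-similar profiles are constant. Nonlinear diffusion
changes the picture completely. The school of Samarskii and Kurdyumov discovered
that for $m>1$ the medium can burn in several self-similar ways, either as a
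simple structure with one maximum or as complex structures with several maxima
\cite{YKS83}. The corresponding profiles became known as the \emph{eigenfunctions
of combustion}, and their number became a basic question about the model. It was
shown in the early 1980s that there are at least
\begin{equation}\label{K}
K:=\left\lceil\frac{p-1}{p-m}\right\rceil-1
\end{equation}
even, non-constant profiles, see Ad'yutov, Klokov and Mikhailov \cite{AKM83} and
\cite[Chapter IV]{S4}. Linearization and numerical experiments at first suggested
that there might be $K+1$. Later on, the bifurcation analysis and computations
of Kurdyumov and Kurkina \cite{KK04} indicated that $K$ is the right number. We
refer to the survey \cite{DDV13} for this history.

More recently, Iagar and S\'anchez \cite{IS24a,IS24b} extended the existence of
multiple profiles to radial solutions in higher dimensions and to weighted
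sources. Their results are again lower bounds. Upper bounds are a different
matter: even for $m=1$ and supercritical exponents, the mere finiteness or
countability of the set of radial profiles is a delicate result of Pol\'a\v{c}ik
and Quittner \cite{PQ}. To our knowledge, it has not been proved that \eqref{K}
is sharp, nor that profiles on the line have to be symmetric. We settle both
questions for every $p>m>1$.

\bigskip

\noindent\textbf{Main results.} Backward self-similar solutions to
Eq. \eqref{eq1} have the form
$$
u(x,t)=(T-t)^{-\alpha}f(x(T-t)^{-\beta}), \qquad
\alpha=\frac1{p-1}, \quad \beta=\frac{p-m}{2(p-1)}\in\left(0,\frac12\right),
$$
where $f$ solves
\begin{equation}\label{SSODE}
(f^m)''(\xi)-\beta\xi f'(\xi)-\alpha f(\xi)+f^p(\xi)=0, \qquad \xi\in\real.
\end{equation}
The only positive constant solution is $f_*=\alpha^{\alpha}$.

\begin{definition}
A \textbf{profile} is a bounded, positive, non-constant solution to
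\eqref{SSODE} on $\real$.
\end{definition}

\begin{theorem}\label{th.class}
Let $p>m>1$ and let $K$ be given by \eqref{K}. There are exactly $K$ profiles
$f_1,\dots,f_K$. All of them are even, and $f_j$ has exactly $j$ local maxima
and $j-1$ local minima on $\real$.
\end{theorem}

Thus a profile with $j\geq2$ maxima exists \emph{if and only if}
$p<(jm-1)/(j-1)$, and it is then unique. For $p\geq2m-1$ only the simple
structure survives. Our second result rules out folds and secondary
bifurcations along these branches.

\begin{theorem}\label{th.nondeg}
Every profile $f$ is non-degenerate: the linearized equation
$$
m(f^{m-1}\varphi)''-\beta\xi\varphi'-\alpha\varphi+pf^{p-1}\varphi=0
$$
has no non-trivial solution that is bounded on $\real$.
\end{theorem}

\noindent\textbf{A formal calculation to understand Theorem \ref{th.class}.}
After a rescaling, the linearization of \eqref{SSODE} at $f_*$ is the Hermite
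equation
\begin{equation}\label{hermite}
\psi''-\beta\xi\psi'+\psi=0.
\end{equation}
Its solution with power-like growth at $+\infty$ has exactly $K$ positive
critical points. The solutions to \eqref{SSODE} that are bounded at $+\infty$
form a one-parameter family. At one end of the family they are monotone on
$[0,\infty)$, and at the other end they are small perturbations of $f_*$
governed by \eqref{hermite}. Hence $K$ critical points have to enter through
$\xi=0$, and each entrance produces an even profile. The count is exact if no
critical point ever moves back, and this is what we prove.

\medskip

\noindent\textbf{A comment on the techniques.} The difficulty is that the
oscillations below $f_*$ slow down when their amplitude grows, while those above
$f_*$ speed up. A direct Sturm comparison is therefore not available. We work in
the coordinates used by Urabe \cite{Ur61} for period functions of conservative
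oscillators, and we construct a \emph{barrier for the linearized flow}. It shows
that the delay gained in the slow parts of an orbit always exceeds what is lost
in the fast parts. This is done in Section \ref{sec.mon} for $p\leq3m-2$, a
range that contains all the complex structures. For $p>3m-2$ there is no room
for a second oscillation, and in Section \ref{sec.large} we use test functions
in the spirit of Coffman and Kwong \cite{Co72,Kw89}. No computer assistance is
needed: the numerical constants below are checked by one-variable calculus. The
existence part is also reproved along the way.

\section{The phase space and the tails}\label{sec.local}

Let $s=1/m\in(0,1)$, $q=p/m>1$, $n=q-s$ and $k=1/\beta>2$. Setting
$f(\ell\xi)=f_*v(\xi)^s$ with $\ell^2=mf_*^{m-1}$, we turn \eqref{SSODE} into
\begin{equation}\label{ODE}
v''-\beta\xi v^{s-1}v'+F(v)=0, \qquad F(v)=\frac{v^q-v^s}{n}, \qquad
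\beta=\frac{q-1}{2n}.
\end{equation}
The function $F$ is strictly convex, with $F'(1)=1$ and $F''(1)=3j_0$, where
$j_0=(q+s-1)/3$. The conditions $p\leq3m-2$, $\beta\leq1/3$ and $q\leq3-2s$ are
equivalent. We work on $\xi\geq0$ and introduce
$$
w=v', \qquad y={\rm sgn}(v-1)\Big(2\int_1^vF\Big)^{1/2}, \qquad
J=\frac{dv}{dy}=\frac{y}{F}.
$$
The map $v\mapsto y$ is a diffeomorphism of $(0,\infty)$ onto $(-r_*,\infty)$,
where $r_*^2=2/((1+s)(1+q))$, and $J=1$ at $y=0$. A dot denotes the derivative
$d/d\sigma=J\,d/d\xi$. We further set
$$
\zeta=\beta\xi Jv^{s-1}, \quad \lambda=\frac J\xi, \quad
b=\lambda\zeta=\beta J^2v^{s-1},
$$
$$
\tau_1=-\frac{yJ_y}{J}=J^2F'-1, \quad \tau_2=(1-s)\frac{yJ}{v}, \quad
\tau=\tau_1+\tau_2.
$$
Then \eqref{ODE} becomes $\dot y=w$, $\dot w=\zeta w-y$. In polar coordinates
$y=rC$, $w=rS$, with $C=\cos\theta$ and $S=\sin\theta$, we let
$$
g=\zeta SC, \qquad \Omega=1-g, \qquad E=r^2\Omega=w^2-Jyw',
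$$
and we find
\begin{equation}\label{polar}
\dot r=\zeta S^2r, \quad \dot\theta=-\Omega, \quad
\dot\zeta=b-\zeta\tau\frac SC, \quad \dot b=-b(\tau+\tau_1)\frac SC.
\end{equation}
Quadrants always refer to the $(y,w)$ plane. An orbit followed \emph{backward}
in $\xi$ visits them in the order third, fourth, first, second. It passes from
the third to the fourth at a \emph{downward crossing}, that is, at a point where
$v=1$ and $w<0$.

\begin{lemma}\label{lem.fun}
The functions $\tau_1$ and $\tau_2$ have the sign of $y$, so that $J$ is
decreasing. Moreover:

(a) For $y>0$ we have $1-j_0y\leq J\leq1$, $\tau_1\leq1$ and
$\tau_2\leq(1-s)y$. If $q\leq3$, then also $\tau_1\leq j_0y$.

(b) For $y<0$, the quantity $P=|y|J/v$ satisfies $P\leq|y|/(r_*-|y|)$. If
$\beta\leq1/3$, then $|\tau_1|\geq sP/3$ and $b\leq1/3+|\tau|$.
\end{lemma}

\begin{proof}
The signs follow from the identity
\begin{equation}\label{tau1}
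\tau_1F^2=\int_1^vy^2F''\,dv.
\end{equation}

(a) For $v>1$ we have $y\leq F$ and $F''\leq3j_0v^{q-2}\leq3j_0F'$. Thus
\eqref{tau1} gives $\tau_1\leq j_0F$, that is, $J_y\geq-j_0$. Since $F/F'$ is
increasing, $y^2/2=\int(F/F')\,dF\leq F^2/F'$, whence $\tau_1\leq1$. The bound on
$\tau_2$ is clear. Next, \eqref{tau1} reads
$\tau_1=J^2y^{-2}\int_0^yy^2F''J\,dy$, and $J$ is decreasing. The last claim
therefore follows if $F''J^3\leq3j_0$, which is obvious for $q\leq2$. For
$2<q\leq3$ we have $1\leq F''\leq3j_0v$, so $\tau_1\geq J^3y/3$. This means
$(J^{-2})_v\geq2/3$, whence $J^{-2}\geq1+2(v-1)/3\geq v^{2/3}$, as needed.

(b) The first bound follows from $v=\int_{-r_*}^yJ\geq J(y)(r_*-|y|)$. Let
$H=vF'-F=((q-1)v^q+(1-s)v^s)/n$. Then $(F/v)'=H/v^2$, $v^2F''\geq sH$, and
$H/v^3$ is decreasing because $q\leq3$. Hence
$(F/v)^2=2\int_v^1|F|Hv^{-3}\leq y^2H/v^3$, and
$$
\frac{y^2|F|}{v}=\int_v^1\Big(\frac{2F^2}{v}+\frac{y^2H}{v^2}\Big)
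\leq3\int_v^1\frac{y^2H}{v^2}\leq\frac3s|\tau_1|F^2.
$$
This is $|\tau_1|\geq sP/3$. Finally, $v^{s-1}=F'+q|F|/v$ gives
$b=\beta(1-|\tau_1|+qP)$, and $\beta q=\beta s+(q-1)/2\leq s/3+1-s$.
\end{proof}

The next lemma is a nonlinear version of Laguerre's bound for the largest zero
of a Hermite polynomial \cite[Section 6.2]{Sz}.

\begin{lemma}\label{lem.cross}
If a positive solution to \eqref{ODE} on $[\xi_0,\infty)$ has a downward
crossing at $\xi_0\geq0$, then
$$
\beta\xi_0<\zeta_L:=\frac{2(1-\beta)}{\sqrt{1+2\beta}}<2.
$$
\end{lemma}

\begin{proof}
Assume the contrary, let $w(\xi_0)=-a$ and take $\sigma=0$ at $\xi_0$. In the
third quadrant $\dot\zeta\geq b\geq\beta$, so that $\nu=y/w$ satisfies
$$
\dot\nu=1-\zeta\nu+\nu^2\leq1-(\zeta_L+\beta\sigma)\nu+\nu^2.
$$
With $d=\sqrt{k(k+2)}$, the function $\psi=\sigma(\sigma+d)^{k-1}$ solves
$$
\ddot\psi-(\zeta_L+\beta\sigma)\dot\psi+\psi
=-\frac{(k-1)(k-2)}{d}\sigma^2(\sigma+d)^{k-3}\leq0.
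$$
By comparison, $\nu\leq\psi/\dot\psi$. Thus $|y|/\psi$ is non-decreasing and
$|w|\geq a\dot\psi/\dot\psi(0)\geq a$. The orbit never leaves the third quadrant
and $v'\leq-a$, which contradicts $v>0$.
\end{proof}

We call \textbf{tail} a bounded, positive, non-constant solution to \eqref{ODE}
on $[0,\infty)$. We describe the tails through a center manifold, as is done for
radial profiles in \cite{IS24a}. Let $h_0=1/(n\beta)$ and
$$
X=\frac{v^{1-s}}{\xi^2}, \qquad Y=-\frac{\xi w}{v}, \qquad Z=v^n.
$$

\begin{lemma}\label{lem.tails}
The tails form a $C^1$ family $v(\cdot;c)$, $c\in(0,\epsilon)$, distinct for
distinct $c$. Each of them satisfies $r<r_*$ and $Y<h_0$. For large $\xi$, it
decreases to zero and $\phi=\partial_cv$ is positive. As $\xi\to\infty$,
\begin{equation}\label{asympt}
r\to r_*, \qquad \frac{\xi w}{v}\to-h_0, \qquad \frac{\xi w'}{w}\to-h_0-1,
\qquad \frac{\xi\phi'}{\phi}\to-h_0.
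\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Critical points of a tail are strict maxima when $v>1$ and
strict minima when $v<1$. After a maximum, $w'<0$ as long as $v\geq1$, so a
downward crossing follows. By Lemma \ref{lem.cross}, $v$ is then eventually
monotone. Its limit is not $1$, since $r$ is increasing. Integrating
$w'/\xi+F/\xi=(\beta/s)(v^s)'$ shows that $\int^\xi F/\xi$ stays bounded along a
sequence tending to infinity, so the limit is a zero of $F$. Thus $v$ decreases
to zero and $r$ increases to $r_*$.

\medskip

\noindent\textbf{Step 2.} With $d/d\eta=X\xi\,d/d\xi$ we obtain the system
\begin{equation}\label{PSsyst}
\left\{\begin{array}{l}
X_\eta=-X^2(2+(1-s)Y),\\
Y_\eta=XY(1+Y)+\beta Y-(1-Z)/n,\\
Z_\eta=-nXYZ.
\end{array}\right.
\end{equation}
If $Y\geq h_0$ at some point, then $\xi Y'\geq Y^2$ from there on and $Y$ blows
up at a finite $\xi$, which is impossible. Given $\delta>0$, for large $\xi$ we
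have $\xi Y'\leq-1$ whenever $0\leq Y\leq h_0-\delta$, and $Y$ would then become
negative. Hence every tail enters the critical point $(0,h_0,0)$.

The eigenvalues at this point are $0$, $\beta$, $0$. By the center manifold
theorem \cite{Carr,Sij}, there is a locally invariant $C^2$ surface $Y=h(X,Z)$
containing all the forward orbits that stay close to the point. Fix $\epsilon>0$
small. In the region $X+Z\leq\epsilon$, the orbits on this surface are the
solutions to
\begin{equation}\label{reduced}
\xi v'=-v\,h(v^{1-s}\xi^{-2},v^n).
\end{equation}
Along them $X$ and $Z$ decrease to zero, and each of them meets the line
$X+Z=\epsilon$ exactly once. Let $c$ be the value of $Z$ there. The meeting
takes place at
\begin{equation}\label{xic}
\xi_c=\Big(\frac{c^{(1-s)/n}}{\epsilon-c}\Big)^{1/2}, \qquad v(\xi_c)=c^{1/n}.
\end{equation}
These solutions extend back to $\xi=0$ as tails, because $r$ decreases backward
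and $r<r_*$. Differentiating \eqref{xic} in $c$ gives $\phi(\xi_c)>0$.
Differentiating \eqref{reduced} in $\xi$ and in $c$ gives the remaining claims.
\end{proof}

\begin{lemma}\label{lem.third}
Along any tail, $\Omega>0$ on $[0,\infty)$. In the third quadrant we have
\begin{equation}\label{third}
\zeta|S|\leq2, \qquad r_*^2-r^2\geq\frac{2\beta\xi v^s|w|}{1+s},
\qquad\hbox{and}\qquad \Omega\geq bS^2 \ \hbox{ if } \beta\leq\frac13.
\end{equation}
If $\xi_0>0$ is the last downward crossing, $\zeta_0=\beta\xi_0$ and
$a=|w(\xi_0)|$, then
\begin{equation}\label{amp}
a\leq\frac{M}{\zeta_0}\Big(1-\frac{\zeta_0^2}{4}\Big)^2, \qquad
M=(1+n)^{-1-1/n}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} In the second and fourth quadrants $\Omega\geq1$. For $y>0$ we
have $\zeta\leq\beta\xi<2$ by Lemma \ref{lem.cross}, which covers the first
quadrant. An arc in the third quadrant ends at a minimum or at $\xi=\infty$, and
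in both cases $\nu=y/w\to\infty$. The function $\mathcal E=\dot\nu=\Omega/S^2$
satisfies
$$
\dot{\mathcal E}=(2\nu-\zeta)\mathcal E-\dot\zeta\nu, \qquad \dot\zeta\geq b.
$$
If $\mathcal E\leq0$ somewhere, it stays so, contradicting $\nu\to\infty$. Hence
$\Omega>0$. This gives $\zeta|S|\leq\sqrt2$ for $\nu\geq1$, and $\zeta<2$ at
$\nu=1$. Since $\zeta$ increases along the arc, $\zeta<2$ for $\nu\leq1$.

Let now $\beta\leq1/3$. At a point where $\mathcal E=b$ we have
$\nu(\nu-\zeta)=b-1$, and Lemma \ref{lem.fun}(b) gives
$$
\dot{\mathcal E}-\dot b\leq\frac b\nu\,(b-1-|\tau|-|\tau_1|)<0.
$$
So the inequality $\mathcal E\leq b$ would persist up to the end of the arc. But
$\mathcal E\to\infty$ at a minimum, while as $\xi\to\infty$ we get from
\eqref{asympt} that $\mathcal E/b\geq w'|F|/(\beta v^{s-1}w^2)\to1+h_0$.

\medskip

\noindent\textbf{Step 2.} Let $d=\beta\xi v^s|w|$ and
$\Psi=(r_*^2-r^2)/2-d/(1+s)$. Then
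$$
(1+s)\Psi'=-\beta\xi v^{s-1}(w^2+d-v|F|)-\beta v^s|w|.
$$
Since $|F|/v^s$ is decreasing, $(r_*^2-y^2)/2=\int_0^v|F|\geq v|F|/(1+s)$. Thus
$\Psi\leq0$ implies $w^2\geq2(v|F|-d)/(1+s)$, and hence $\Psi'\leq0$. As
$\Psi>0$ at a minimum and $\Psi\to0$ at infinity, $\Psi$ is never negative.

\medskip

\noindent\textbf{Step 3.} At the maximum of $|w|$ on $(\xi_0,\infty)$ we have
$\beta\xi|w|=v^{1-s}|F|\leq M$. While $\nu$ goes from $0$ to $\zeta_0$, we have
$(\log|w|)^{\cdot}=\zeta-\nu\geq\zeta_0-\nu$ and
$\dot\nu\leq1-\zeta_0\nu+\nu^2$. With $\omega=(1-\zeta_0^2/4)^{1/2}$, it follows
that
$$
\log\frac{M}{\zeta_0a}\geq\int_0^{\zeta_0}\frac{(\zeta_0-\nu)\,d\nu}
{1-\zeta_0\nu+\nu^2}=\frac{\zeta_0}{\omega}\arcsin\frac{\zeta_0}{2}
\geq2\Big(\frac1\omega-\omega\Big)\geq-4\log\omega. \qedhere
$$
\end{proof}

We normalize the angle so that $\theta\to-\pi$ as $\xi\to\infty$, and we define
the \textbf{rotation} of a tail as the continuous function
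$\Theta(c)=\theta(0;c)>-\pi$. Since $\dot\theta<0$, the equality
$\Theta(c)=(j-1)\pi$ means that $w(0)=0$ and that $v$ has exactly $j$ critical
points in $[0,\infty)$.

\begin{lemma}\label{lem.limits}
We have $\Theta(c)<0$ for small $c$. As $c\to\epsilon$, $\Theta(c)$ tends to a
limit $\Theta_\infty\in((K-1)\pi,K\pi]$.
\end{lemma}

\begin{proof}
As $c\to0$, both $\xi_c$ and $v(\xi_c)$ tend to zero. Since $|w|<r_*$, we then
have $v<1$ on $[0,\infty)$, and the first claim follows.

Let $c\to\epsilon$, so that $\xi_c\to\infty$. By Lemma \ref{lem.cross}, the
orbit lies in the third quadrant for $\xi\geq\xi_1:=2/\beta$. There,
$z=w/(v-1)>0$ solves
$$
z'=\beta\xi v^{s-1}z-z^2-\frac{F}{v-1}, \qquad 0<\frac{F}{v-1}<1.
$$
If $z\geq1$ at some point, it stays so, which is absurd as $z\to0$. Hence
$z<1$. On $[\xi_1,\xi_c]$ we have $v\geq c^{1/n}$, so $z'\leq c_1\xi z-c_2$ with
positive constants independent of $c$. Take $c_3>0$ small. If $z(\xi)\leq
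c_3/\xi$ for some $\xi\in[\xi_1,\xi_c/2]$, then $z'\leq-c_2/2$ on $[\xi,2\xi]$
and $z$ vanishes there. Consequently $z\geq c_3/\xi$ and
$1-v\leq(2\xi/\xi_c)^{c_3}$ on $[\xi_1,\xi_c/2]$. As $r$ is increasing, $v\to1$
in $C^1_{\rm loc}([0,\infty))$.

Along subsequences, $(1-v)/(1-v(\xi_1))$ then converges in $C^1_{\rm loc}$ to a
solution $\psi$ of \eqref{hermite} with $0<\psi'/\psi\leq1$ on $[\xi_1,\infty)$.
This growth bound forces $\psi$ to be a multiple of
$e^{\beta\xi^2/4}D_k(\sqrt\beta\,\xi)$, where $D_k$ is the parabolic cylinder
function. Thus $\psi'$ is a multiple of
$e^{\beta\xi^2/4}D_{k-1}(\sqrt\beta\,\xi)$. It is classical that $D_\nu$ has
exactly $N$ positive zeros if $2N-1<\nu\leq2N+1$ \cite[Section 12.11]{DLMF}.
Since $2K<k\leq2K+2$, the function $\psi'$ has $K$ positive zeros, and the claim
follows.
\end{proof}

\noindent\textbf{The linearized flow.} The function $\phi=\partial_cv$ solves
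$$
L\phi:=\phi''-\beta\xi(v^{s-1}\phi)'+F'(v)\phi=0,
$$
while $Lw=\beta v^{s-1}w$. We introduce
$$
W=w\phi'-w'\phi, \qquad U=w\phi-Jy\phi'.
$$
These two functions measure the variation of the radius and of the angle:
\begin{equation}\label{meaning}
\partial_c\theta=-\frac{U}{Jr^2}, \qquad\hbox{and}\qquad
r\,\partial_cr=W \ \hbox{ at the points where } \xi w=0.
\end{equation}
A direct calculation gives $E\phi=JyW+wU$ and
$$
\dot W=\zeta W-\frac bJw\phi, \qquad \dot U=\zeta U+J\tau_1W+\zeta\tau w\phi.
$$
The quotient $R=U/W$ therefore solves the Riccati equation
\begin{equation}\label{riccati}
\dot R=\mathcal F(R):=J\tau_1+\frac{S(JC+SR)}{\Omega}
\Big(\zeta\tau+\frac bJR\Big),
\end{equation}
whose coefficients are continuous on $[0,\infty)$. By \eqref{asympt},
$\xi W/(w\phi)\to1$, so that $W<0$ for large $\xi$. Since $E\geq J|y|w'$, we
also get
\begin{equation}\label{start}
\frac{w^2R}{\xi E}=\frac{w\phi}{\xi W}-\frac{Jyw}{\xi E}
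\geq1-\frac1{1+h_0}+o(1), \qquad \hbox{as } \xi\to\infty.
\end{equation}
The coefficient of $R^2$ in \eqref{riccati} is non-negative, so $R$ cannot blow
up to $+\infty$ in the backward direction. Moreover, $\dot W/W$ is locally
bounded as long as $R$ is. Hence, \emph{going backward, $W$ remains negative as
long as $R$ is bounded from below}.

\section{Monotonicity of the rotation for $p\leq3m-2$}\label{sec.mon}

This section contains the core of the argument.

\begin{proposition}\label{prop.mon}
Let $\beta\leq1/3$. Along every tail, $W<0$ and $U<0$ on $[0,\infty)$. In
particular, $\Theta(c)$ is strictly increasing and $r(0;c)$ is strictly
decreasing in $c$.
\end{proposition}

\begin{proof}
We construct a non-negative lower barrier for $R$, quadrant by quadrant.

\medskip

\noindent\textbf{Step 1. The barrier.} Let $\kappa=2(1+s)$, $B_0=\kappa r_*$ and
$B=\kappa(r_*-r)$. We record that
\begin{equation}\label{const}
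B_0\geq\frac43(1+s), \qquad j_0B_0\leq1, \qquad (j_0+1-s)B_0\leq2.4, \qquad
M\leq0.131B_0.
\end{equation}
Indeed, for fixed $s$ the first three inequalities are tightest at $q=3-2s$.
There, $r_*^{-2}=(1+s)(2-s)\leq9/4$ and $j_0B_0=\frac23\sqrt{(1+s)(2-s)}$, while
$(j_0+1-s)B_0=\frac23(5-4s)\sqrt{(1+s)/(2-s)}$ decreases from $5\sqrt2/3$. The
last inequality follows from $B_0\sqrt{1+n}\geq2\sqrt2$ and
$M\sqrt{1+n}\leq1/e$.

For a multiplier $\Lambda>0$ to be chosen, we set
$$
\overline R=\frac{\xi r\Omega\Lambda}{B}\geq0.
$$
From \eqref{polar} we get
$\dot\Omega=\zeta(C^2-S^2)\Omega+\zeta\tau S^2-\lambda g$. For $\xi>0$ this leads
to $\dot{\overline R}-\mathcal F(\overline R)=\overline R\,\Sigma$, where
\begin{equation}\label{Sigma}
\Sigma=\frac{\dot\Lambda}{\Lambda}+\zeta C^2+\frac{\zeta S^2r}{B}(\kappa-\Lambda)
+\lambda\left[1-\frac{2g}{\Omega}
-\frac{B(\tau_1+\tau_2g)}{r\Omega^2\Lambda}\right].
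\end{equation}
We will take $\Lambda=1$ for $y<0$. Then, by \eqref{third},
$$
\frac{w^2\overline R}{\xi E}=\frac{w^2}{rB}=O\Big(\frac{|w|}{\xi v^s}\Big)
=O(XY)\to0,
$$
and \eqref{start} gives $R>\overline R$ for large $\xi$. It is thus enough to
find a piecewise Lipschitz $\Lambda$, which only jumps downward as $\xi$
decreases, such that $\Sigma\geq0$ almost everywhere. Indeed, Gronwall's lemma
applied to $R-\overline R$ then gives $R>\overline R\geq0$ on $[0,\infty)$,
\emph{including} $\xi=0$. Hence $W<0$ and $U<0$, and \eqref{meaning} concludes
the proof.

\medskip

\noindent\textbf{Step 2. The second quadrant.} Here $\Lambda=1$, $g\leq0$,
$\Omega\geq1$ and $\tau_1\leq0$. Lemma \ref{lem.fun}(b) gives
$B|\tau_2|/r\leq\kappa(1-s)\leq2$. The bracket in \eqref{Sigma} is therefore at
least $1$, and $\Sigma>0$.

\medskip

\noindent\textbf{Step 3. The third quadrant.} Here $\Lambda=1$ and $0\leq g<1$.
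By \eqref{third}, $\zeta C^2/\lambda=g^2/(bS^2)\geq g^2/\Omega$. Using Lemma
\ref{lem.fun}(b), we obtain
$$
\frac{\Omega^2\Sigma}{\lambda}\geq\frac{BP}{r}\Big(\frac s3+(1-s)g\Big)-G(g),
\qquad G(g)=g^3-(1-2g)^2.
$$
On $[0,1]$ we have $G\leq\frac3{10}g$ and $G\leq\frac59g^2$: the two differences
are cubics whose maxima, attained near $g=0.596$ and $g=0.532$, are negative.
With $\gamma=1.8-0.7s$, this gives $\gamma G\leq g(s/3+(1-s)g)$. It remains to
show that $\gamma BP/r\geq g$, that is,
\begin{equation}\label{need}
\gamma B\geq\zeta|S|\frac vJ=\beta\xi v^s|S|.
\end{equation}
By \eqref{third}, the right-hand side is at most $B(r_*+r)/(4r)$, which proves
\eqref{need} for $r\geq r_*/(4\gamma-1)$. It is also at most $2$. For smaller
$r$ we have $B\geq B_0(4\gamma-2)/(4\gamma-1)$, so it suffices that
$$
B_0\geq\frac1\gamma+\frac2{2\gamma-1}.
$$
The right-hand side is convex in $s$, less than $4/3$ at $s=0$ and less than
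$8/3$ at $s=1$. We conclude by \eqref{const}.

\medskip

\noindent\textbf{Step 4. The fourth quadrant.} Here $\tau_2g\leq0$,
$B\tau_1/r\leq j_0B_0\leq1$ and $\Omega=1+|g|$. For $\Lambda\geq1$, the bracket
in \eqref{Sigma} is thus at least $3|g|/\Omega$. Starting from $\Lambda=1$ at
the downward crossing, we let $\Lambda$ grow backward according to
$$
\frac{d\log\Lambda}{d\theta}=\frac{\zeta C^2}{\Omega}+\frac{3b|SC|}{\Omega^2},
$$
and we keep it equal to $2$ once it reaches this value. Since $\kappa\geq2$, we
have $\Sigma\geq0$.

Assume that the arc reaches a maximum of $v$, and let $\zeta_m$, $b_m$ be the
values of $\zeta$, $b$ there. By \eqref{polar}, $\zeta_m\leq\zeta<2$ and
$b\geq b_m$ on the arc. By symmetry and Jensen's inequality,
$$
\int_0^{\pi/2}\frac{\zeta_mC^2\,d\theta}{1+\zeta_mSC}
=\frac{\zeta_m}{2}\int_0^{\pi/2}\frac{d\theta}{1+\zeta_mSC}
\geq\frac{\pi\zeta_m/4}{1+\zeta_m/\pi}\geq\log\Big(1+\frac34\zeta_m\Big).
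$$
The last inequality holds on $[0,2]$ because the difference vanishes at $0$,
first increases and then decreases, and is positive at $2$. Moreover,
$\int_0^{\pi/2}SC(1+2SC)^{-2}d\theta=1/6$. At the maximum we therefore have
\begin{equation}\label{mu}
\Lambda\geq1+\mu, \qquad \mu:=\min\Big\{1,\frac34\zeta+\frac b2\Big\}.
\end{equation}

\medskip

\noindent\textbf{Step 5. Bounds in the first quadrant.} Let $\xi_0$, $\zeta_0$,
$a$ be as in Lemma \ref{lem.third}, and let $\varepsilon=r/B_0<1/2$. At any
point of the first quadrant $r\leq a$ and $\zeta\leq\zeta_0$, so \eqref{amp} and
\eqref{const} give
\begin{equation}\label{eps}
\varepsilon\leq\frac a{B_0}\leq\mathcal A(\zeta_0)\leq\mathcal A(\zeta), \qquad
\mathcal A(z):=\frac{0.131}{z}\Big(1-\frac{z^2}{4}\Big)^2.
\end{equation}
The distance from the last maximum to $\xi_0$ is
$$
\int\frac{J\,d\theta}{\Omega}\geq(1-j_0a)\int_0^{\pi/2}\frac{d\theta}{1+2SC}
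=1-j_0a\geq1-\mathcal A(\zeta_0).
$$
Consequently,
\begin{equation}\label{time}
\zeta\leq\zeta_0-0.9\beta \ \hbox{ if } \zeta_0\geq1, \qquad
\zeta\leq\zeta_0-0.8\beta \ \hbox{ if } \zeta_0\geq0.7.
\end{equation}
By convexity, $\zeta_L\leq2-2.9\beta$ for $\beta\leq1/3$. Considering separately
$\zeta_0\geq1$, $0.7\leq\zeta_0<1$ and $\zeta_0<0.7$, we get
$\zeta\leq2-3.8\beta$ in all cases. We also have $2-\zeta\leq2\Omega$ and, with
$z=\zeta/2$,
$$
\frac{\Omega(1+\Omega)-(2-\zeta)C^2}{2}
=(S-zC)^2(1-zSC)+z(1-z)C^2[1-(1+z)SC]\geq0.
$$
Since $b\leq\beta$, we arrive at
\begin{equation}\label{bb}
b\leq\frac{\Omega}{1.9}, \qquad bC^2\leq\frac{\Omega(1+\Omega)}{3.8}.
\end{equation}
Finally, Lemma \ref{lem.fun}(a), \eqref{const} and
$\tau_1+\tau_2g=\tau_1\Omega+\tau g$ yield
\begin{equation}\label{src}
\tau_1\leq\varepsilon C, \qquad \tau\leq2.4\,\varepsilon C, \qquad
\frac Br(\tau_1+\tau_2g)\leq(1-2\varepsilon)(1+1.4g)C.
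\end{equation}

In the first quadrant we choose
$$
\Lambda=\frac A\Omega, \qquad A=1+\mu C^2,
$$
where $\mu$ is given by \eqref{mu} with the current values of $\zeta$ and $b$.
By Step 4, the jump of $\Lambda$ at $S=0$ is admissible, and $\Lambda=1$ at
$C=0$. Formula \eqref{Sigma} becomes
\begin{equation}\label{I}
I:=\frac{A\Omega\Sigma}{\lambda}=\frac{\Omega\dot A}{\lambda}
+\frac{g^2A}{bC^2}(\Omega-N)+A(1-2g)-\frac Br(\tau_1+\tau_2g),
\end{equation}
where $N=\tau+\varepsilon(A-\kappa\Omega)/(1-\kappa\varepsilon)$. Since
$\mu\leq\min\{1,\frac34\zeta+\frac16\}$, we have
\begin{equation}\label{A}
A-2\Omega=\mu C^2+2\zeta SC-1\leq
\min\Big\{1.45\zeta-\frac56,\ \sqrt{\zeta^2+\frac14}-\frac12\Big\}.
\end{equation}
It follows that $\varepsilon A\leq\Omega$: use $A<2\Omega$ if $\zeta\leq0.56$,
and $\mathcal A(\zeta)\leq\Omega/2$ otherwise. The expression for $N$ is then
non-increasing in $\kappa$, whence
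\begin{equation}\label{N}
N\leq\tau+\frac{\varepsilon(A-2\Omega)}{1-2\varepsilon}.
\end{equation}
It remains to prove that $I\geq0$.

\medskip

\noindent\textbf{Step 6. The first quadrant, case $\mu<1$.} Here $\zeta<4/3$ and
$g\leq\zeta/2<2/3$. Let $\chi=0$ if $g\leq0.28$ and $\chi=g$ otherwise. We claim
that
\begin{equation}\label{chi}
\Omega-N\geq\chi\Omega, \qquad \tau\leq2\Omega.
\end{equation}
If $\zeta\geq0.56$, then $\varepsilon\leq0.2$, and $A-2\Omega\leq0.7\zeta$ by
\eqref{A}. By \eqref{eps}, the last term in \eqref{N} is then at most
$0.153(1-g^2)^2$.

Assume first that $g>0.28$, so that $\zeta>0.56$. Writing $1/\zeta=SC/g$ and
using $SC^2\leq0.385$, we find $\tau\leq0.122(1-g^2)^2/g$. Hence
$$
\max\{N,\tau\}\leq(1+g)^2\Big(\frac{0.122}{g}+0.153\Big)\Omega^2\leq\Omega^2,
$$
because the factor is convex in $g$ and less than $1$ at $g=0.28$ and $g=2/3$.
Assume next that $g\leq0.28$, so that $\Omega\geq0.72$ and $\tau\leq1.2$. If
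$\zeta\geq0.56$, then $N\leq0.48+0.153$. If $\zeta<0.56$ and
$\varepsilon\leq0.3$, then $N\leq\tau\leq0.72$. If $\varepsilon>0.3$, then
$\zeta<0.44$, and \eqref{A} gives
$N\leq2.4\varepsilon-0.19\varepsilon/(1-2\varepsilon)<0.63$. This proves
\eqref{chi}.

From \eqref{polar} we compute
$$
\frac{\Omega\dot A}{\lambda}=\frac34\zeta\Omega C^2
+\frac{3\zeta g\Omega}{4b}(2\Omega-\tau)+g\Omega^2
-\frac{g\Omega}{2}(\tau+\tau_1).
$$
We insert this in \eqref{I} and use $\zeta\geq2g$, \eqref{bb}, \eqref{src} and
\eqref{chi}. The terms containing $\varepsilon$ add up to
$\varepsilon C(2+1.1g-5.14g^2)\geq0$. Setting
$$
Q=1-2g+\frac{3.8\chi g^2}{2-g}>0
$$
and using $A\geq1+\frac32gC^2$, we are left with
$$
I\geq\frac32g(\Omega+Q)C^2-(1+1.4g)C+Q+5.7g^2\Omega+g\Omega^2.
$$
The right-hand side is decreasing in $C\in[0,1]$. Indeed,
$$
1+1.4g-3g(\Omega+Q)\geq1-4.6g+9g^2-8.55g^4,
$$
which is at least $1-4.6g+6g^2>0$ for $g\leq1/2$, and at least
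$(1-2g)(1-2.6g)>0$ for $1/2<g\leq2/3$. We may thus take $C=1$. Using also
$(1+1.5g)/(2-g)\geq9g/4$, we get
$$
I\geq g\,(0.6-0.8g-4.7g^2+8.55\chi g^2).
$$
For $\chi=0$ the parenthesis is positive on $[0,0.28]$. For $\chi=g$ its minimum
over $g\geq0$, attained near $g=0.438$, exceeds $0.06$. Thus $I\geq0$.

\medskip

\noindent\textbf{Step 7. The first quadrant, case $\mu=1$.} Now
$\zeta+\frac23b\geq\frac43$. Thus $\zeta>1$, and \eqref{time} gives
$\zeta_0\geq4/3$. It follows that $\varepsilon\leq\mathcal A(4/3)<0.031$, while
$A-2\Omega\leq0.8\zeta_0$ by \eqref{A}. Since $\Omega\geq1-\zeta_0/2$, we infer
from \eqref{eps} and \eqref{N} that
$$
\frac N\Omega\leq0.131\Big(1+\frac{\zeta_0}2\Big)^2\Big(1-\frac{\zeta_0}2\Big)
\Big(\frac{2.4}{\zeta_0}+0.86\Big)<\frac13,
$$
the middle expression being largest at $\zeta_0=4/3$. Almost everywhere on the
set $\{\mu=1\}$ we have $\Omega\dot A/\lambda=2g\Omega^2/b$. Moreover,
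$C/A\leq1/2$, and $bA\leq\Omega(3+\Omega)/3.8$ by \eqref{bb}. Hence
$$
\frac IA\geq\frac{7.6g(1-g)}{4-g}+\frac{7.6g^2}{3(2-g)}+0.5-2.7g.
$$
Using $1/(4-g)\geq(2.6+g)/3.3^2$ and $1/(2-g)\geq(0.6+g)/1.3^2$, we obtain
$$
\frac IA\geq0.5-0.89g-0.22g^2+0.8g^3.
$$
The minimum of this cubic over $g\geq0$, attained near $g=0.707$, exceeds
$0.04$. Thus $\Sigma\geq0$ in every quadrant, and the proof is complete.
\end{proof}

\section{The range $p>3m-2$}\label{sec.large}

Throughout this section $\beta>1/3$, so that $K=1$. We first exclude complex
structures.

\begin{lemma}\label{lem.nomin}
No tail has a local minimum in $[0,\infty)$. Equivalently, $\Theta(c)<\pi$ for
every $c$.
\end{lemma}

\begin{proof}
Assume for contradiction that there is a last minimum $\xi_1\geq0$, and let
$\xi_-<\xi_0$ be the two subsequent points where $v=1$. By Lemma
\ref{lem.cross}, $\xi_0<3.1$ and $\zeta_0<1.04$.

We first show that $\xi_-\geq1.03$. Since $q>3-2s$, we have $w^2<r_*^2<1/2$. If
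$v(\xi_1)\leq1/4$, it follows that $\xi_-\geq3\sqrt2/4$. Otherwise $v^{s-1}\leq4$
on $[\xi_1,\xi_-]$, and there $|\theta'|=1/J+\beta\xi v^{s-1}|SC|\leq1+\xi$. This
gives $\xi_-+\xi_-^2/2\geq\pi/2$, which again proves the claim.

On $[\xi_-,\xi_0]$, we have $\Omega\leq1$ in the first quadrant and
$\Omega\leq1+\zeta_0|SC|$ in the fourth. By Jensen's inequality, the length of
this interval in the variable $\sigma$ is at least
$\pi/2+(\pi/2)/(1+1.04/\pi)>2.75$. Moreover, since $y=\zeta w-\dot w$,
$$
\int y\,d\sigma=w(\xi_-)+a-\frac\beta s\int_{\xi_-}^{\xi_0}(v^s-1)\,d\xi\leq2a.
$$
As $j_0\leq(1+n)/3$ and $M\leq1/(1+n)$, the bound \eqref{amp} gives
$j_0a\leq1/(3\zeta_0)\leq1/\xi_0$. Recalling that $J\geq1-j_0y$, we find
$$
\xi_0=\xi_-+\int J\,d\sigma\geq3.78-\frac2{\xi_0}.
$$
This is impossible, because $\xi+2/\xi\leq3.75$ on $[1,3.1]$.
\end{proof}

\begin{lemma}\label{lem.trans}
If $\Theta(c)=0$, then $\phi'(0)>0$, and consequently $\Theta'(c)>0$.
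\end{lemma}

\begin{proof}
Here $w(0)=0$ and $w<0$ on $(0,\infty)$. We first prove that a certain quotient
is monotone and then use it to build a test function.

\medskip

\noindent\textbf{Step 1.} We claim that
$$
D=1+\frac{nw'}{v^q}=\frac{1-n\beta Y}{v^n},
$$
which corresponds to $u_t/u^p$, is strictly increasing. Let $\Pi=\xi w'/w$ and
$\Pi_0=k-1-(n+1)Y$. We have $\xi Y'=Y(1+Y+\Pi)$ and $\xi D'=nYv^{-n}\Gamma$,
where
$$
\Gamma=\beta(\Pi_0-\Pi)=1-n\beta Y-\beta\frac{\xi Y'}{Y}.
$$
Differentiating $w'=v^q(D-1)/n$ gives
$\xi\Pi'=\Pi(1-\Pi-qY)-\xi^2v^{s-1}\Gamma$. Using $1-s=n(1-2\beta)$, we arrive at
\begin{equation}\label{Gamma}
\begin{split}
\xi\Gamma'={}&\left[\beta\xi^2v^{s-1}+1+(1-s)Y-\Pi-\Pi_0\right]\Gamma\\
&+(1-\beta)(1-n\beta Y)\left[k-2-2(n+1)Y\right].
\end{split}
\end{equation}
We know that $1-n\beta Y>0$, that $\Gamma(0)=1-2\beta>0$ and that $\Gamma\to0$
at infinity. Suppose that $\Gamma$ has a first zero. There, the second line of
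\eqref{Gamma} is non-positive. Since $Y'>0$ whenever $\Gamma\leq0$, both this
line and $\Gamma$ are negative from then on. For large $\xi$ the first bracket
in \eqref{Gamma} is positive, so $\Gamma'<0$, contradicting $\Gamma\to0$. Thus
$\Gamma>0$ and the claim follows.

\medskip

\noindent\textbf{Step 2.} We have $Lv=(1-s)w'+v^q$ and $L(\xi w)=2w'$. For a
constant $d$, the functions
$$
\psi_0=\frac1n\Big(v-\frac{1-s}2\xi w\Big)>0, \qquad
\psi=\frac{\xi w}2+(1-d)\psi_0
$$
therefore satisfy $L\psi_0=v^q/n$, $L\psi=(D-d)v^q/n$ and
$\psi_0'(0)=\psi'(0)=0$. The weight
$\rho=\exp(-\beta\int_0^\xi tv^{s-1}dt)$ decays faster than any power, so that
\begin{equation}\label{green}
\int_\xi^\infty\rho\,\phi L\psi=\rho\,(\psi\phi'-\phi\psi')(\xi),
\end{equation}
and likewise for $\psi_0$. If $\phi>0$ on $(0,\infty)$, the identity for
$\psi_0$ at $\xi=0$ gives $\phi'(0)>0$.

Otherwise, let $\xi_1>0$ be the largest zero of $\phi$ and take $d=D(\xi_1)$.
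Step 1 and \eqref{green} give $\psi(\xi_1)>0$, and hence $d<1$. Thus $w'<0$ and
$Y$ is increasing on $(0,\xi_1]$. The quotient $\psi/v$ is an affine function of
$Y$ which is positive at $0$ and at $\xi_1$, so $\psi>0$ on $[0,\xi_1]$. Let
$\xi_2$ be the largest zero of $\phi$ in $(0,\xi_1)$, or $\xi_2=0$ if there is
none. Then $\phi L\psi\geq0$ on $(\xi_2,\infty)$ and $\phi\psi'=0$ at $\xi_2$, so
\eqref{green} yields $\phi'(\xi_2)>0$. Since $\phi<0$ on $(\xi_2,\xi_1)$, this
excludes $\phi(\xi_2)=0$. Hence $\xi_2=0$ and $\phi'(0)>0$. Finally,
$\Theta'(c)=\phi'(0)/r(0)$ by \eqref{meaning}.
\end{proof}

\begin{lemma}\label{lem.W}
Let $\xi_m$ be the maximum point of a tail if $\Theta(c)\geq0$, and let
$\xi_m=0$ otherwise. Then $W<0$ on $[\xi_m,\infty)$.
\end{lemma}

\begin{proof}
It is enough to bound $R$ from below. By \eqref{start}, $R>0$ for large $\xi$.
In the third quadrant $\mathcal F(0)=J(\tau_1+\tau g/\Omega)<0$, so $R$ remains
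positive. In the fourth quadrant we have $\Omega\geq1$, $J\leq1$, $\tau_1\leq1$
and $b/J\leq1/2$. Whenever $z=-R\geq0$, equation \eqref{riccati} then gives
$$
\frac{dz}{d\theta}\leq1+\frac z4+\frac{z^2}{2}\leq\frac98+\frac58z^2.
$$
The solution to the corresponding equation starting from $z=0$ blows up after an
angle $4\pi/\sqrt{45}>\pi/2$. Thus $R$ is bounded from below on the whole
quadrant.
\end{proof}

\section{Classification of the profiles}\label{sec.class}

We now have all the ingredients needed for the main results.

\begin{proof}[Proof of Theorem \ref{th.class}]
\textbf{Step 1. Even profiles.} These are the even extensions of the tails with
$\Theta(c)=(j-1)\pi$, $j\geq1$. Such a profile has $j$ maxima and $j-1$ minima
on $\real$.

If $\beta\leq1/3$, Proposition \ref{prop.mon} and Lemma \ref{lem.limits} show
that $\Theta$ increases strictly from negative values to the limit
$\Theta_\infty\in((K-1)\pi,K\pi]$, which is not attained. Hence $\Theta$ takes
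each of the values $0,\pi,\dots,(K-1)\pi$ exactly once, and it takes no other
multiple of $\pi$.

If $\beta>1/3$, then $\Theta<\pi$ by Lemma \ref{lem.nomin}. By Lemmas
\ref{lem.limits} and \ref{lem.trans}, $\Theta$ has exactly one zero $c_*$, and
its sign is that of $c-c_*$. In both cases there are exactly $K$ even profiles.

\medskip

\noindent\textbf{Step 2. Symmetry.} Let $v$ correspond to an arbitrary profile.
For $\xi\geq0$, the functions $v(-\xi)$ and $v(\xi)$ are tails, with parameters
$c_1$ and $c_2$ respectively, and
\begin{equation}\label{match}
r(0;c_1)=r(0;c_2).
\end{equation}
If $\beta\leq1/3$, Proposition \ref{prop.mon} gives $c_1=c_2$, so $v$ is even.

Let $\beta>1/3$ and suppose that $v$ is not even. Up to a reflection we may
assume that $v'(0)>0$. Since $\Theta<\pi$, this means that $c_1<c_*<c_2$. By
Lemma \ref{lem.W} and \eqref{meaning}, the function $c\mapsto r(\xi_m(c);c)$ is
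strictly decreasing on $(0,c_*]$ and on $[c_*,\epsilon)$. As $r$ increases with
$\xi$, we obtain
$$
r(0;c_1)>r(0;c_*)>r(\xi_m(c_2);c_2)>r(0;c_2),
$$
contradicting \eqref{match}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.nondeg}]
After the rescaling of Section \ref{sec.local}, a bounded solution $\varphi$
gives a bounded solution $f^{m-1}\varphi$ to $L\psi=0$. Since $v$ is even, its
even and odd parts are bounded solutions too. On $[0,\infty)$ both are multiples
of $\phi=\partial_cv$, because the independent solution
$\phi\int^\xi(\rho\phi^2)^{-1}$ is unbounded. At $\xi=0$ we have $W=-w'\phi$ and
$U=-Jy\phi'$. Proposition \ref{prop.mon} for $\beta\leq1/3$, and Lemmas
\ref{lem.trans} and \ref{lem.W} for $\beta>1/3$, show that $\phi(0)\neq0$ and
$\phi'(0)\neq0$. Both parts therefore vanish.
\end{proof}

\end{document}
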